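\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cN}{\mathcal N}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spin}{\mathfrak{spin}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Spin}{Spin}

\title[Parallel spinors and commuting gradients]
{Parallel spinor fields, commuting gradients,\\ and Ricci-flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I give short proofs of Bryant's results on the local form, holonomy and
generality of pseudo-Riemannian metrics with a parallel pure or null
spinor field, with and without the Ricci-flat condition. A single
argument covers both split signatures and six further cases in low
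dimensions. Its first step also leads to the description of the metrics
of type $(10,1)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Holonomy and parallel spinors}
A Riemannian metric with a nonzero parallel spinor field is Ricci-flat.
In indefinite signature this can fail, because the spinor may be
annihilated by a null subspace. One then has two local problems: to
describe all metrics with a parallel spinor of a given algebraic type,
and to count the Ricci-flat ones among them.

Bryant~\cite{Br00} worked out these problems case by case. His paper has
no numbered theorems. It singles out as its main results the generality
of the Ricci-flat metrics, of which the pure spinor case in all
dimensions is the central instance, and the description of the
$(10,1)$-metrics with a parallel null spinor. I prove both here.

\subsection{The results}\label{ss:results}
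Let $n=2p+m\ge3$, with $p\ge1$ and $m\ge0$. Fix signs
$\epsilon_1,\dots,\epsilon_m$, use coordinates $x^i,y_i,z^a$ with
$1\le i\le p$ and $1\le a\le m$, and write $\p^i=\p/\p y_i$. Let $\g$
be the algebra of skew endomorphisms that preserve a null $p$-plane $N$,
are traceless on $N$, and vanish on $N^\perp/N$. Here the inner product
on $N^\perp/N$ has signs $\epsilon_a$. For $m\le1$, $\g$ is the
stabilizer of a pure spinor.

\begin{enumerate}
\item[(A)] A metric has holonomy algebra in $\g$ near a point if and
only if it has the local form
\begin{equation}\label{eq:g}
g=2\,dy_i\,dx^i+\sum_a\epsilon_a(dz^a)^2+2f_{ij}\,dx^idx^j,
\end{equation}
where the functions $f_{ij}=f_{ji}$ satisfy
\begin{equation}\label{eq:div}
\p^jf_{ij}=0.
\end{equation}
Such metrics depend on $\frac12p(p-1)$ functions of $n$ variables and
$p$ functions of $n-1$ variables. The ambiguity in the coordinates
involves only functions of $p$ variables.

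\item[(B)] The Ricci tensor is $-E_{ij}\,dx^idx^j$, where
\begin{equation}\label{eq:E}
\begin{split}
E_{ij}&=\Delta_0f_{ij}-2f_{kl}\,\p^k\p^lf_{ij}
        +2\,\p^kf_{il}\,\p^lf_{jk},\\
\Delta_0&=2\,\frac{\p^2}{\p x^k\p y_k}
        +\sum_a\epsilon_a\frac{\p^2}{(\p z^a)^2}.
\end{split}
\end{equation}

\item[(C)] The system consisting of \eqref{eq:div}, its first
derivatives, and $E=0$ is involutive. Its real-analytic solutions are
parametrized by $p(p-1)$ arbitrary functions of $n-1$ variables and $2p$
arbitrary functions of $n-2$ variables.

\item[(D)] An open, dense condition on the $2$-jet of $f$ at a point
forces the holonomy algebra to equal $\g$. The same is true within the
Ricci-flat metrics, except when $p=m=1$, where these are flat.

\item[(E)] A $(10,1)$-metric has a parallel null spinor near a point if
and only if it has the local form
\begin{equation}\label{eq:g11}
g=2\,dx\,dy+2f\,dx^2+dz^2+\gamma_x .
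\end{equation}
Here $f$ is any function independent of $y$, and $\gamma_x$ is the
metric of a family $\Phi_x$ of torsion-free $\Spin(7)$-structures on an
$8$-manifold $K$ such that
\begin{equation}\label{eq:asd}
\p_x\Phi\in\R\,\Phi\oplus\Lambda^4_-.
\end{equation}
Every family of torsion-free $\Spin(7)$-structures can locally be made
to satisfy \eqref{eq:asd} by $x$-dependent diffeomorphisms of $K$. These
metrics depend on one function of ten variables. If $\gamma_0$ has
holonomy $\Spin(7)$ and $f$ is generic, then $g$ is not Ricci-flat and
its holonomy algebra is the whole $30$-dimensional stabilizer of the
spinor.
\end{enumerate}

Statements (A)--(D) cover every case in which \cite{Br00} counts the
Ricci-flat metrics and the stabilizer is not reductive. They also cover
the null spinors of type $(4,2)$, which were left open there. I do not
revisit the reductive cases, where Ricci-flatness is automatic and the
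theory is classical, or the half-spinors of type $(5,1)$, for which
\cite{Br00} gives no Ricci-flat count.

\subsection{Earlier work and the present method}
The coordinates in \eqref{eq:g} are a special case of
Walker's~\cite{Wa}. For pure spinors the normal form is due to Bryant
and, independently, to Kath~\cite{Ka}. Bryant integrates the structure
equations in each case. In the odd pure case he obtains the holonomy from
the components of the curvature form, and he propagates \eqref{eq:div} by
means of a cancellation found by calculation. The even case and the
existence of Ricci-flat metrics with full holonomy are left to the
reader.

Three observations replace these calculations. First, the functions
$x^i,z^a$ have commuting gradients, and this gives the normal form.
Second, $\g$ has a basis of decomposable bivectors, and the sum of their
squares is a curvature tensor with image $\g$. Third, $E$ has a
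divergence form from which its compatibility with \eqref{eq:div} can be
read off. No frame bundle, decomposition of a curvature space, or
Cartan--K\"ahler theorem is needed.

Several ingredients have precedents. The divergence form is a case of the
Landau--Lifshitz form of the Einstein tensor~\cite[\S96]{LaLi}. In type
$(2,2)$ it underlies the potentials of Pleba\'nski~\cite{Pl} and
Dunajski~\cite{Du}. The curvature of more general Walker metrics is
studied in~\cite{ALLN}, and using a divergence identity to propagate
constraints is standard in relativity. Hammerl~\cite{Ham} uses symmetric
products of null rotations to enlarge the holonomy of ambient metrics.
The passage between Lorentzian metrics and families of Riemannian metrics
with special holonomy, used for (E), is developed in~\cite{LeLi,AGK}.

\section{Algebraic background on spinors}

This section fixes notation and recalls classical facts; see~\cite{Har}.

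\subsection{Notation and the algebra $\g$}\label{ss:g}
Repeated upper and lower indices are summed. The inner product identifies
vectors with covectors and $\so(V)$ with $\Lambda^2V$. A splitting
$V=N\oplus W\oplus N^*$, with $W\simeq N^\perp/N$, gives
\begin{equation*}
\g=\mathfrak{sl}(N)\oplus(N\wedge W)\oplus\Lambda^2N .
\end{equation*}
The bivectors
\begin{equation}\label{eq:span}
\nu\wedge w,\qquad \nu\in N,\quad \la\nu,w\ra=0,
\end{equation}
lie in $\g$. They span it, since $\mathfrak{sl}(N)$ is spanned by its
elements of rank one. If $p\ge2$, those with $w$ null already span $\g$,
because $\nu^\perp/\R\nu$ is then indefinite and so is spanned by null
vectors.

The bivector \eqref{eq:span} acts on spinors as a multiple of the
Clifford product $w\nu$. Thus $\g$ fixes every spinor annihilated by $N$.

\subsection{Pure spinors}\label{ss:pure}
Let $m\le1$. A nonzero real spinor $\psi$ is \emph{pure} if its
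annihilator in $V$ is a null $p$-plane $N$. Its stabilizer then preserves
$N$. The algebra preserving $N$ is spanned by $\g$ and
$\sum e_i\wedge e^i$, where $e_i,e^i$ are dual bases of $N,N^*$, and this
last element multiplies $\psi$ by a nonzero number. Hence the stabilizer
of $\psi$ is $\g$.

Moreover, $\g$ fixes only the multiples of $\psi$. Indeed, the spinor
space is $\Lambda^\bullet N^*$, with $\psi$ in degree $0$. Only degrees
$0$ and $p$ are fixed by $\mathfrak{sl}(N)$, and
$(N\wedge W)\oplus\Lambda^2N$ acts nontrivially on degree $p$.

\subsection{Orbits in low dimensions}\label{ss:low}
For each row below, the indicated spinors form one orbit, up to rescaling
their half-spinor components. The dimension of the stabilizer is read off
from the classical model of the spin group.
\begin{equation*}
\begin{array}{c|c|l|c|c|c}
\text{type}&\text{group}&\text{spinor}&\dim&p&W\\ \hline
(3,1)&\mathrm{SL}(2,\mathbb C)&\text{nonzero}&2&1&\R^{2}\\
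(2,2)&\mathrm{SL}(2,\R)^2&\text{both halves nonzero}&2&1&\R^{1,1}\\
(4,1)&\mathrm{Sp}(1,1)&\text{null}&3&1&\R^{3}\\
(5,1)&\mathrm{SL}(2,\mathbb H)&\text{null, both halves nonzero}&4&1&\R^{4}\\
(3,3)&\mathrm{SL}(4,\R)&\text{null, both halves nonzero}&8&2&\R^{1,1}\\
(4,2)&\mathrm{SU}(2,2)&\text{null}&8&2&\R^{2}
\end{array}
\end{equation*}
In each row the stabilizer is $\g$, for the listed $p$ and $W$. To see
this, choose $\psi\ne0$ annihilated by $N$. Where required, both halves
can be taken nonzero, since a non-null vector of $W$ exchanges the halves
and preserves this condition. In the last four rows $\psi$ is null.
Otherwise its stabilizer would be $\mathfrak{sp}(1)$,
$\mathfrak{sp}(1)$, $\mathfrak{sl}(3,\R)$ or $\mathfrak{su}(2,1)$,
respectively, a simple algebra of dimension at most $\dim\g$, and this
cannot contain $\g$. So $\psi$ has the listed type. Its stabilizer
contains $\g$ and has the same dimension.

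\subsection{$\Spin(7)$ and $\Spin(10,1)$}\label{ss:spin7}
A nonzero spinor of type $(10,1)$ is \emph{null} if its square is a null
vector $X$. Its stabilizer is $\h=\spin(7)\ltimes\R^9$~\cite{FO}. This
algebra fixes $X$ and acts on $X^\perp/\R X=\R\oplus\R^8$ by the spin
representation on the second summand. The ideal $\R^9$ consists of the
\emph{null rotations} $X\wedge v$, $v\in X^\perp$.

Let $\Phi$ be the $\Spin(7)$-invariant $4$-form on $\R^8$. For
$A\in\mathfrak{gl}(8,\R)$ put
$(A\cdot\Phi)(v_1,\dots,v_4)=\sum_i\Phi(v_1,\dots,Av_i,\dots,v_4)$.
I use the following facts~\cite{Br87,Jo}. There is a splitting
\begin{equation*}
\mathfrak{gl}(8,\R)=S^2\oplus\spin(7)\oplus\Lambda^2_7 .
\end{equation*}
The map $A\mapsto A\cdot\Phi$ has kernel $\spin(7)$ and carries $S^2$
onto $\R\,\Phi\oplus\Lambda^4_-$, where $\Lambda^4_-$ denotes the
anti-self-dual forms. The projection of a $2$-form onto $\Lambda^2_7$ is
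$\pi_7\alpha=\frac14(\alpha\pm{*}(\Phi\wedge\alpha))$, the sign being a
matter of convention. In particular, $|\pi_7\alpha|^2=\frac14|\alpha|^2$
if $\alpha$ is decomposable.

\section{Metrics with parallel spinor fields}

Everything below is local, on a small simply connected neighborhood of a
point called the origin. There, having a parallel spinor of a given type
is equivalent to having holonomy algebra in its stabilizer. Functions are
smooth unless they are said to be analytic.

\subsection{Commuting gradients}\label{ss:grad}
Suppose that $(M,g)$ has a parallel null subbundle $\cN\subset T^*M$ of
rank $p$ and a parallel section $\xi\ne0$ of $\Lambda^p\cN$. Suppose also
that there are $1$-forms $\theta^1,\dots,\theta^m$, orthogonal to $\cN$,
with
\begin{equation*}
\la\theta^a,\theta^b\ra=\epsilon_a\delta^{ab},\qquad
\nabla\theta^a\in T^*M\otimes\cN .
\end{equation*}
When $\dim M=2p+m$, this says exactly that the holonomy algebra lies in
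$\g$. For the moment, $\dim M$ may be larger.

Since $\xi$ is closed and decomposable,
$\xi=dx^1\wedge\dots\wedge dx^p$ for some functions $x^i$. Each
$\theta^a$ is closed along the level sets of $x$, so
$\theta^a\equiv dz^a \bmod\cN$ for some function $z^a$. If $u$ is one of
the functions $x^i,z^a$, its Hessian is symmetric and lies in
$T^*M\otimes\cN$. Therefore
\begin{equation}\label{eq:hess}
\nabla du\in\cN\otimes\cN .
\end{equation}
The gradients of these $p+m$ functions are annihilated by $\cN$. By
\eqref{eq:hess}, each is parallel along all the others, so they commute.
Being independent, they are coordinate vector fields of some chart. Let
$y_i$ be the coordinate corresponding to $\grad x^i$. Then
\begin{equation}\label{eq:gram}
\begin{gathered}
\la dx^i,dx^j\ra=\la dx^i,dz^a\ra=\la dy_i,dz^a\ra=0,\\
\la dy_i,dx^j\ra=\delta_i^j,\qquad
\la dz^a,dz^b\ra=\epsilon_a\delta^{ab},\qquad
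\la dy_i,dy_j\ra=-2f_{ij},
\end{gathered}
\end{equation}
where the last equation defines $f_{ij}$. This Gram matrix is invertible.

\subsection{Metrics with holonomy in $\g$}

\subsubsection{The normal form}
If $\dim M=2p+m$, then $(x,y,z)$ is a coordinate system, and inverting
\eqref{eq:gram} gives \eqref{eq:g}. For any metric \eqref{eq:g}, one has
$\grad x^k=\p^k$ and $\grad z^a=\epsilon_a\,\p/\p z^a$. The identity
$2\nabla du=\mathcal L_{\grad u}\,g$ yields
\begin{equation}\label{eq:conn}
\nabla dx^k=\p^kf_{ij}\,dx^i\otimes dx^j,\qquad
\nabla dz^a=\epsilon_a\frac{\p f_{ij}}{\p z^a}\,dx^i\otimes dx^j .
\end{equation}
Thus the span $\cN$ of the $dx^i$ is parallel, the $dz^a$ are parallel
modulo $\cN$, and $\nabla\xi=\p^kf_{ik}\,dx^i\otimes\xi$. So $\xi$ is
parallel precisely when \eqref{eq:div} holds.

Put $t=y_p$, and let Greek indices run from $1$ to $p-1$. Then
\eqref{eq:div} reads
\begin{equation}\label{eq:t}
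\p_tf_{\alpha p}=-\p^\beta f_{\alpha\beta},\qquad
\p_tf_{pp}=-\p^\alpha f_{\alpha p}.
\end{equation}
The $f_{\alpha\beta}$ and the restrictions of the $f_{ip}$ to $t=0$ are
therefore arbitrary, and they determine $f$. Given $\xi$ and the
$\theta^a$ modulo $\cN$, the choices made in \S\ref{ss:grad} were a
volume-preserving change of $x$ and the addition of functions of $x$ to
$z$ and then to $y$. This proves (A).

Note that replacing $y_i$ by $y_i+c_{ij}x^j$, with $c$ constant and
symmetric, subtracts $c$ from $f$. So $f(0)$ can be given any value.

\subsubsection{Curvature and holonomy}\label{ss:hol}
The image of the curvature operator at the origin lies in the holonomy
algebra, and hence in $\g$. Call the $2$-jet of $f$ \emph{full} if this
image is all of $\g$. Fullness means that some minor of a matrix
polynomial in the $2$-jet is nonzero. To show that it is an open, dense
condition, one example suffices.

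Let $g_0$ be the flat metric with $f_{ij}=\delta_{ij}$. Choose a basis
$\nu_r\wedge w_r$ of $\g$ of the form \eqref{eq:span}, consisting of
constant forms. Write $w_r=d\ell_r$ with $\ell_r$ linear, and set
\begin{equation}\label{eq:waves}
g=g_0+\sum_r\lambda_r\,\ell_r^2\,\nu_r^2,\qquad \lambda_r\ne0 .
\end{equation}
This has the form \eqref{eq:g}, and it satisfies \eqref{eq:div} because
$\la\nu_r,w_r\ra=0$. Let capital indices run over all $n$ coordinates.
Since the first derivatives of $g$ vanish at the origin, the curvature
there is
\begin{equation*}
R_{ABCD}=\tfrac12(\p_B\p_Cg_{AD}+\p_A\p_Dg_{BC}
-\p_A\p_Cg_{BD}-\p_B\p_Dg_{AC}).
\end{equation*}
For \eqref{eq:waves} this gives
\begin{equation*}
R=-\sum_r\lambda_r\,(\nu_r\wedge w_r)\otimes(\nu_r\wedge w_r),\qquad
\Ric=-\sum_r\lambda_r\la w_r,w_r\ra\,\nu_r^2 .
\end{equation*}
The image of $R$ is $\g$, which proves the first part of (D).

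Unless $p=m=1$, one can also arrange that $\Ric(0)=0$. If $p\ge2$, take
all the $w_r$ null. If $p=1$ and $m\ge2$, use the basis
$dx^1\wedge dz^a$ and nonzero $\lambda_a$ with
$\sum\epsilon_a\lambda_a=0$.

\subsubsection{The Ricci tensor}
Since $\det g$ is constant,
\begin{equation*}
\Ric_{AB}=\p_C\Gamma^C_{AB}-\tr(\Gamma_A\Gamma_B),
\qquad \Gamma_A=(\Gamma^C_{AD}).
\end{equation*}
By \eqref{eq:gram} and \eqref{eq:div}, $\p_Cg^{CD}=0$. Hence the first
term equals
\begin{equation*}
\tfrac12g^{CD}\p_C(\p_Ag_{BD}+\p_Bg_{AD}-\p_Dg_{AB}).
\end{equation*}
Now $\p_Ag_{BD}$ vanishes unless $B$ and $D$ belong to coordinates $x^j$
and $x^k$, and then $g^{CD}\p_C=\p^k$. By \eqref{eq:div}, the first two
summands drop out, leaving $-\frac12g^{CD}\p_C\p_Dg_{AB}$.

The connection preserves $\cN\subset\cN^\perp$, so the $\Gamma_A$ are
block triangular in the basis $dx,dz,dy$. By \eqref{eq:conn}, the block
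on $\cN$ is $-(\p^kf_{il})$ if $A$ belongs to $x^i$, and is zero
otherwise. The block on $\cN^\perp/\cN$ is zero. The block on
$T^*M/\cN^\perp\simeq\cN^*$ is minus the transpose of the first. Thus
the only nonzero components of $\tr(\Gamma_A\Gamma_B)$ are
$2\,\p^kf_{il}\,\p^lf_{jk}$. This proves (B).

Using \eqref{eq:div} again, one can write \eqref{eq:E} as
\begin{equation}\label{eq:LL}
E_{ij}=\Delta_0f_{ij}-2\,\p^k\p^l\bigl(f_{kl}f_{ij}-f_{il}f_{kj}\bigr).
\end{equation}
The expression in parentheses is skew in $i$ and $k$. Consequently,
\begin{equation}\label{eq:bianchi}
\p^iE_{ij}=0 .
\end{equation}

\subsubsection{The Ricci-flat metrics}\label{ss:CK}
I use the Cauchy--Kowalewski theorem in its classical form. Consider an
analytic system $\p_t^{k_r}\phi_r=F_r$ whose right sides involve only
derivatives of each $\phi_q$ of order at most $k_q$, other than
$\p_t^{k_q}\phi_q$. It has a unique analytic solution for any analytic
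values of the $\p_t^j\phi_r$, $j<k_r$, on $t=0$.

Normalize $f$ so that $f_{11}f_{pp}\ne0$ at the origin. Keep $t=y_p$,
and put $s=y_1$ if $p\ge2$ and $s=z^1$ if $p=1$. I claim that, subject
to this normalization, arbitrary analytic data
\begin{equation}\label{eq:data}
f_{\alpha\beta},\ \p_tf_{\alpha\beta}\ \text{ on } t=0,
\qquad\qquad f_{ip},\ \p_sf_{ip}\ \text{ on } s=t=0
\end{equation}
belong to exactly one analytic solution of \eqref{eq:div} and $E=0$.

First, use \eqref{eq:t} and its derivatives to remove all
$t$-derivatives of the $f_{ip}$ from \eqref{eq:E}. On $t=0$, the
equations $E_{ip}=0$ become a quasilinear second order system for the $p$
functions $f_{ip}|_{t=0}$, with coefficients determined by the data. The
matrix multiplying the $\p_s^2f_{ip}$ is triangular. Its diagonal entries
are $-2f_{11}$, or $\epsilon_1$ if $p=1$, and its only off-diagonal entry
comes from the term $\p_s\p_tf_{pp}$ in $E_{pp}$. So the theorem,
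applied in the variable $s$, determines $f_{ip}|_{t=0}$.

Next, since $f_{pp}\ne0$, the equations $E_{\alpha\beta}=0$ can be solved
for $\p_t^2f_{\alpha\beta}$. Together with \eqref{eq:t}, they form a
Cauchy--Kowalewski system in $t$, of order two in the $f_{\alpha\beta}$
and order one in the $f_{ip}$. This determines $f$.

It remains to see that the $E_{ip}$ vanish. They do so on $t=0$, by the
first step. By \eqref{eq:bianchi},
$\p_tE_{\alpha p}=-\p^\beta E_{\alpha\beta}=0$, so $E_{\alpha p}=0$. Then
$\p_tE_{pp}=-\p^\alpha E_{\alpha p}=0$, so $E_{pp}=0$. The claim is
proved, and counting \eqref{eq:data} gives the numbers in (C).

Call a derivative of $f$ \emph{free} if its value at the origin is among
the Taylor coefficients of \eqref{eq:data}. The eliminations just made
solve the system in (C) for the non-free derivatives of order at most
two, as rational functions of the free ones. Hence \emph{every $2$-jet
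satisfying that system is the $2$-jet of a Ricci-flat solution}. In
particular, this holds for the full $2$-jet of \S\ref{ss:hol}. A minor
that detects its fullness is thus a nonzero rational function of the free
derivatives, and so is nonzero on an open, dense set. The excluded case
$p=m=1$ has dimension three, where Ricci-flat means flat. This completes
the proof of (D).

When $m\ge1$, one can instead prescribe analytic values of $f$ and
$\p f/\p z^1$ on $z^1=0$, subject to \eqref{eq:div}, as in~\cite{Br00}.
Set the right side of \eqref{eq:LL} equal to zero and solve this system
in the variable $z^1$. By the skew-symmetry noted above,
$\Delta_0(\p^if_{ij})=0$. Since $\p^if_{ij}$ has zero Cauchy data, it
vanishes, and the metric is Ricci-flat.

\subsubsection{Involutivity}
It remains to read off Cartan's test~\cite{BCG}. Every point of the
system lies on a solution, so there is no torsion. Order the coordinates
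$u^1,\dots,u^n$ so that $u^{n-1}=s$ and $u^n=t$. Let $\sigma$ be the
symbol at a point, and let $\sigma_k\subset\sigma$ consist of the
elements that involve only $u^{k+1},\dots,u^n$. Cartan's inequality for
the prolongation is $\dim\sigma^{(1)}\le\sum_{k=0}^{n-1}\dim\sigma_k$,
and the test asks for equality.

Let $d_k$ be the number of free second derivatives in the variables
$u^{k+1},\dots,u^n$. The free second derivatives are coordinates on
$\sigma$, so $\dim\sigma_k\le d_k$. By inspection of \eqref{eq:data},
applying $\p/\p u^{k+1}$ to these $d_k$ derivatives, for
$k=0,\dots,n-1$, lists each free third derivative exactly once. A
solution with a given $2$-jet can have any free third derivatives, so
$\dim\sigma^{(1)}\ge\sum d_k$. Equality follows, and (C) is proved.

\subsection{The individual cases}
By \S\ref{ss:pure}, the Ricci-flat metrics with a parallel pure spinor
depend, for $p\ge2$, on $p(p-1)$ functions of $2p$ variables in type
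$(p+1,p)$ and on $p(p-1)$ functions of $2p-1$ variables in type $(p,p)$.
The generic one has full holonomy and, up to scale, only one parallel
spinor. Adding the orbits of \S\ref{ss:low} gives the following table,
where $(a;b)$ means $a$ functions of $b$ variables.
\begin{equation*}
\begin{array}{l|c|c}
\text{spinor}&\text{all metrics}&\text{Ricci-flat metrics}\\ \hline
(2,1)&(1;2)&\text{flat}\\
(3,1);\ (2,2)\text{ generic}&(1;3)&(2;2)\\
(4,1)\text{ null};\ (2,2)\text{ pure}&(1;4)&(2;3)\\
(5,1)\text{ null};\ (3,2)&(1;5)&(2;4)\\
(3,3)\text{ null};\ (4,2)\text{ null}&(1;6)&(2;5)\\
(3,3)\text{ pure}&(3;6)&(6;5)\\
(4,3)\text{ pure}&(3;7)&(6;6)\\
(5,4)\text{ pure}&(6;9)&(12;8)
\end{array}
\end{equation*}

Two small differences from the April 2000 text of~\cite{Br00} should be
noted. The coefficient of $\p^2f_{ij}/\p z^2$ in the Ricci tensor is $-1$
here and $2$ there, which affects no count. Also, the discussion of type
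$(3,3)$ there reports two functions in the pure case, whereas the general
formula, there as here, gives six.

\subsection{Type $(10,1)$ with a null spinor}

\subsubsection{The normal form}
Suppose that the holonomy algebra lies in $\h$. Apply \S\ref{ss:grad}
with $p=m=1$ to obtain functions $x,y,z$, and put $X=\grad x$ and
$Z=\grad z$. Then $X$ is parallel, and $\mathcal L_Zg$ is a multiple of
$dx^2$ by \eqref{eq:hess}. Since $Xy$ and $Zy$ are constant, it follows
that $[X,\grad y]=0$ and that $[Z,\grad y]$ is a multiple of $X$. Thus
the three gradients span an integrable distribution. Let
$q^1,\dots,q^8$ be independent first integrals, regarded as coordinates
on a manifold $K$.

The $dq$'s are orthogonal to $dx,dy,dz$. So, in the coordinates
$(x,y,z,q)$, one has $X=\p_y$ and $Z=\p_z$, and $g$ has the form
\eqref{eq:g11}. The two Lie derivatives show that $f$ is independent of
$y$ and that $\gamma$ is independent of $y$ and $z$.

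Now consider any metric of this form. Let $D$ be the Levi-Civita
connection of $dz^2+\gamma_x$ on $\R\times K$. Put
$S=\frac12\gamma^{-1}\p_x\gamma$, with $S\p_z=0$, and let
$Y=\p_x-f\p_y$. For vector fields $v,w$ on $\R\times K$, one has
$\nabla X=0$, $\nabla_Xv=\nabla_XY=0$, and
\begin{equation}\label{eq:conn11}
\begin{aligned}
\nabla_vw&=D_vw-\la Sv,w\ra X,&\qquad \nabla_vY&=Sv,\\
\nabla_Yv&=Sv+(vf)X,&\nabla_YY&=-Df,
\end{aligned}
\end{equation}
where $Df$ is the gradient on $\R\times K$. Indeed, these formulae define
a metric connection, and it is torsion-free because $[Y,v]=(vf)X$.

In the bundle $X^\perp/\R X=\R\,\p_z\oplus TK$, the section $\p_z$ is
parallel. Hence the holonomy algebra lies in $\h$ exactly when the second
summand has a parallel $\Spin(7)$-structure $\Phi$ inducing $\gamma$. By
\eqref{eq:conn11}, this means that $\Phi$ is independent of $y$ and $z$,
that each $\Phi_x$ is torsion-free, and that $\p_x\Phi=S\cdot\Phi$.

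For any family of $\Spin(7)$-structures, one can write
$\p_x\Phi=(S+B)\cdot\Phi$ with $B\in\Lambda^2_7$; the symmetric part is
$S$ because it is determined by $\p_x\gamma$. The last condition is
therefore $B=0$. By \S\ref{ss:spin7}, this is \eqref{eq:asd}, and the
normal form in (E) is proved.

The function $f$ has ten arguments. The family $\Phi$ and the choices of
$x,z,y,q$ involve only functions of at most nine variables. This gives
the stated generality.

\subsubsection{The gauge}
Let $\Phi_x$ be any family of torsion-free $\Spin(7)$-structures, and
pull it back by the flow of a family of vector fields $v_x$ on $K$. Since
$\mathcal L_v\Phi=(Dv)\cdot\Phi$, this replaces $B$ by the pullback of
$B+Pv$, where $Pv$ is the $\Lambda^2_7$-component of $Dv$.

At $\zeta\ne0$, the symbol of $P$ is a nonzero multiple of
$v\mapsto\pi_7(\zeta\wedge v)$. It is injective on $\zeta^\perp$ by
\S\ref{ss:spin7}, and hence is onto $\Lambda^2_7$. So $PP^*$ is strongly
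elliptic. On a sufficiently small ball, and for small $x$, the
inequalities of G\aa rding and Poincar\'e make its Dirichlet problem
coercive. The equation $PP^*b=-B$ therefore has a unique solution
vanishing on the boundary, and it is smooth in $(x,q)$. Taking $v=P^*b$
achieves \eqref{eq:asd}.

\subsubsection{Curvature and holonomy}
Suppose that $\gamma_0$ has holonomy $\Spin(7)$, as the generic
torsion-free $\Spin(7)$-structure does~\cite{Br87}. Use the splitting
$\R X\oplus T(\R\times K)\oplus\R Y$. Along the slice $x=y=z=0$, the
connection \eqref{eq:conn11} does not involve $f$, and it induces $D$ on
$TK$. Hence the holonomy algebra of $g$ contains $21$ elements,
independent of $f$, that project to a basis of $\spin(7)$.

It also contains the nine elements $R(Y,v)$ at the origin, where $v$ runs
over a basis of $T_0(\R\times K)$. Put $H=D^2f(0)$. By
\eqref{eq:conn11}, the part of $R(Y,v)w$ that depends on $f$ is
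$-H(v,w)X$. So $R(Y,v)$ differs from its value for $f=0$ by the null
rotation corresponding to $H(v,\cdot)$. The determinant of these thirty
elements of $\h$ is thus a polynomial in $H$ whose part of degree nine is
a nonzero multiple of $\det H$. For every $H$ outside its zero set, the
holonomy algebra is $\h$.

Finally, \eqref{eq:conn11} gives
$R(v,Y)Y\equiv-D_vDf-(\p_xS+S^2)v \bmod X$. Therefore
\begin{equation*}
\Ric(Y,Y)=-\tr D^2f-\tr(\p_xS+S^2),
\end{equation*}
which is nonzero for generic $f$. This completes the proof of (E).

\end{document}
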